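\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\pc}{\dot p_{\mathrm c}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Regular hyperbolic triangulations maximise\\ the site percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $d\geq7$, the $d$-regular triangulation of the hyperbolic plane has the largest site percolation threshold of all plane graphs with minimum degree at least $d$ and no accumulation points. Vertex degrees and face degrees may be unbounded. This is the optimal form of a theorem of Haslegrave and Panagiotis, and for site percolation it settles the hyperbolic case of a question of Angel, Benjamini and Horesh.

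We also determine the extremal threshold to within $2/(d-3)^3$. For minimum degree $7$ the resulting bound is $0.28$, in place of the previous $0.3455$.
\end{abstract}

\section{Introduction}
Among the problems on percolation in general graphs raised by Benjamini and Schramm \cite{BS} is the conjecture that a planar graph $G$ of minimum degree at least $7$ has site percolation threshold $\pc(G)<1/2$. Haslegrave and Panagiotis \cite{HP} proved this for graphs drawn in the plane without accumulation points, which is what \textit{plane graph} will mean here. Using isoperimetric inequalities for the interfaces of finite clusters, they showed that minimum degree at least $d\geq7$ implies
\begin{equation}\label{old}
\pc(G)\leq\frac1{d-3}+\frac1{(d-3)(1+\alpha_d)},\qquad\text{where }\alpha_d=\frac{d-6+\sqrt{(d-2)(d-6)}}2\,.
\end{equation}
For $d=7$ this is about $0.3455$. They also proved that, within this class, the vertex isoperimetric constant is smallest for the $d$-regular triangulation $H_{d,3}$. Li \cite{Li7} has since obtained $\pc(G)<1/2$ with no assumption on the embedding.

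One expects $H_{d,3}$ to be extremal for percolation as well. Angel, Benjamini and Horesh \cite[Section 4]{ABH} asked whether the triangular lattice has the largest percolation thresholds, and the smallest connective constant, of all plane triangulations with minimum degree at least $6$. They went on to ask the same about the other regular triangulations. Very recently Li \cite[Theorem D]{Li6} answered the site percolation question for degree $6$, improving the bound of $2/3$ from \cite{HP} to $1/2$ for triangulations. That proof builds on the symmetry between occupied and unoccupied vertices at intensity $1/2$. For $d\geq7$ there is no such symmetry at the critical point, and no formula for $\pc(H_{d,3})$ is known.

In Section~\ref{general} we answer the site percolation question for every $d\geq7$. The graph need not be a triangulation, and its degrees need not be bounded.

\begin{thm}\label{sharp}
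If $d\geq7$, then every plane graph $G$ of minimum degree at least $d$ satisfies
\[\pc(G)\leq\pc(H_{d,3})\,.\]
\end{thm}

\noindent The proof needs a good estimate of the right-hand side, which we obtain in Section~\ref{chains}.

\begin{thm}\label{explicit}
For every $d\geq7$,
\[\frac1{d-3}\leq\pc(H_{d,3})<p_d:=\frac1{d-3}+\frac{1.92}{(d-3)^3}\,.\]
\end{thm}

\noindent In particular, every plane graph of minimum degree at least $7$ has $\pc<0.28$. Simulations of Mertens and Moore \cite{MM} put the optimal constant $\pc(H_{7,3})$ at about $0.2693$. Theorem~\ref{sharp} becomes false if accumulation points are allowed, as we show at the end of the paper.

Together with \cite{Li6}, Theorem~\ref{sharp} completes the site percolation part of the problem of Angel, Benjamini and Horesh. We do not treat bond percolation or the connective constant. Nor does our method reach $d=6$, where the bound $1/2$ appears to remain open for graphs that are not triangulations.

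Our approach is to explore a cluster in $G$ while copying it into $H_{d,3}$. Benjamini and Schramm \cite{BS} compared a graph with its quotients in this way. Here there is no covering map, so the copy can go wrong when the exploration closes a cycle. On the other hand, a vertex of degree above $d$ or a non-triangular face gives the exploration an additional direction. We show that on average the gains outweigh the losses, by a local comparison in the spirit of Aizenman and Grimmett \cite{AG}. To count cycles we borrow from \cite{GP,HP} the device of evaluating their probabilities at a different intensity.

\section{Definitions and main technique}
Fix $d\geq7$, and write $k=d-3$ and $H=H_{d,3}$. From now on $G$ is an infinite, connected, locally finite simple plane graph of minimum degree at least $d$. As in \cite{HP}, the absence of accumulation points means that each cycle has finitely many vertices inside it. A face is \textit{large} if it is the inside of a cycle of length at least $4$. For a set $A$ of vertices, $\partial A$ is the set of vertices outside $A$ with a neighbour in $A$. Vertices are \textit{occupied} independently with probability $p$.

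\paragraph{The exploration.}
Fix a vertex $o$ and a finite set $S\ni o$. We explore part of the occupied cluster of $o$ in $S$ by a depth-first search. Initially $o$ is the only \textit{claimed} vertex, and we \textit{examine} it, that is, reveal its state. Whenever an examined vertex $x$ is found to be occupied, we \textit{visit} it at once. On being visited, $x$ claims all its unclaimed neighbours and becomes their \textit{parent}. The visited vertices thus form a tree rooted at $o$. We write $x^-$ for the parent of a visited vertex $x\neq o$, and let $o^-$ be an arbitrary neighbour of $o$.

Let the neighbours of a visited vertex $x$ be $y_0=x^-,y_1,\ldots,y_{D-1}$ in anticlockwise order. We call $y_1$ and $y_{D-1}$ the \textit{flanks} of $x$, and we call the $D-d$ neighbours $y_4,\ldots,y_{D-d+3}$ \textit{spare}. The remaining $k$ neighbours other than $x^-$ are \textit{regular}. A flank $y$ is a \textit{face extra} if the face between $xx^-$ and $xy$ is large and $x^-$ was the first vertex of that face to be visited. The \textit{extras} of $x$ are its spare neighbours and its face extras.

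Of the vertices that $x$ has just claimed, we examine those which lie in $S$ and are regular or extra. We take the regular ones first, in a uniformly random order chosen now, and then the extras in a fixed order. The search from each is completed before the next is examined. The \textit{history at $x$} is everything that has happened up to and including the claims made by $x$.

Let $N$ be the number of pairs $(x,z)$ with $x$ visited and $z$ an extra of $x$, whether or not $x$ claims $z$. Let $X$ be the number of claimed vertices outside $S$. A \textit{clash} is a pair $(x,w)$ such that $x$ is visited and $w$ is a regular or extra neighbour of $x$ which was claimed before that visit.

\paragraph{Charts.}
A \textit{chart} is a copy of $H$ with a distinguished edge $h^-h$. Its vertices are called \textit{sites}, and $h$ is its \textit{origin}. When a chart is opened, we \textit{mark} $h$, $h^-$ and their two common neighbours.

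We open a chart for $o$, and, whenever a vertex is visited, a new chart for each of its extras. In each case the origin is \textit{offered} to the vertex concerned. Every visited vertex $x$ receives a map $\psi_x$ into one chart. If $x$ is $o$ or an extra of its parent, then $\psi_x$ sends $x^-,x$ to $h^-,h$ in the chart opened for $x$ when it was claimed. If $x$ is a regular neighbour of its parent, then $\psi_x$ agrees with $\psi_{x^-}$ on $x^-$ and $x$. In both cases $\psi_x$ sends the $d$ non-spare neighbours of $x$ to the $d$ neighbours of $\psi_x(x)$, preserving the cyclic order.

When $x$ is visited, for each regular neighbour $y$ such that $\psi_x(y)$ is unmarked, we mark that site and offer it to $y$. The images of the flanks are adjacent to $\psi_x(x^-)$, so by induction
\begin{equation}\label{marked}
\text{once $x$ has been visited, $\psi_x(x)$ and all its neighbours are marked.}
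\end{equation}
The charts have no influence on the exploration, and several visited vertices may be sent to the same site. A clash $(x,w)$ is a \textit{loss} if a site is offered to $w$ at the visit of $x$. Let $L$ be the number of losses.

\begin{thm}\label{criterion}
Let $p>\pc(H)$. Suppose that there are constants $c<1$ and $K\geq0$ such that
\[\E L\leq c+\E N+K\,\E X\]
for every finite $S\ni o$. Then $\pc(G)\leq p$.
\end{thm}

We use the following criterion of Duminil-Copin and Tassion \cite{DCT}; see \cite{LiCut} for site percolation on general graphs. We include the short proof.

\begin{lem}\label{dct}
If $\E X\geq c>0$ for every finite $S\ni o$, then $\pc(G)\leq p$.
\end{lem}
\begin{proof}
At any intensity $t\geq p$, the expected number of vertices of $\partial S$ adjacent to the occupied cluster of $o$ in $S$ is at least $c$. Fix a finite set $\Lambda\ni o$. Let $T$ consist of the vertices outside $\Lambda$ and the vertices joined to them by paths occupied within $\Lambda$, and put $g(t)=\PP_t(o\in T)$. Let $S'$ be the complement of $T\cup\partial T$. The event $S'=S$ does not depend on the states in $S$, and every vertex of $\partial S'$ adjacent to the cluster of $o$ in $S'$ is pivotal for $o\in T$. By Russo's formula,
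\[g'(t)\geq c\,\PP_t(o\in S')=c\bigl(1-g(t)/t\bigr)\,.\]
Hence $g(t)\geq\frac12\min\{p,c(t-p)\}$ for $t>p$, whatever the choice of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Call an offer \textit{accepted} if it is made to a vertex of $S$ at the moment when that vertex is claimed. At most $L+X$ offers are not accepted.

Consider one chart, and condition on the history when it is opened. Declare $h^-$ and the two common neighbours of $h^-$ and $h$ unoccupied. Give each accepted site the state of the vertex to which it was offered, and give the remaining sites fresh independent states. Each site is offered at most once, and each vertex accepts at most once, before it is examined. So we could equally have sampled the chart first and read from it during the exploration. Apart from the three unoccupied sites, the chart therefore carries percolation with intensity $p$. Let $\chi_R$ be the expected number of sites joined to $h$ by an occupied path of length at most $R$.

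We now use a last-exit decomposition, as in Hammersley's argument \cite{Ham}. Consider the last site $g$ of such a path that is ever marked. If $g$ was accepted, then $g=\psi_x(x)$ for some visited $x$, and the path ends at $g$ by \eqref{marked}. Otherwise $g$ was offered but not accepted. By \eqref{marked}, the rest of the path then avoids some neighbour $g^-$ of $g$ and the two common neighbours of $g^-$ and $g$. Given the exploration, $g$ and the unmarked sites have fresh states, so by the symmetry of $H$ such a site $g$ accounts for at most $\chi_R$ endpoints in expectation. Summing over the $1+N$ charts, whose number is bounded in terms of $S$, we get
\[\chi_R\,(1+\E N)\leq\abs S+\chi_R\,\E(L+X)\,.\]
Since $p>\pc(H)$, we have $\chi_R\to\infty$; to see this, follow an infinite occupied path from $h^-$ beyond the last neighbour of $h^-$ on it. Thus $1+\E N\leq\E L+\E X$. The hypothesis now gives $\E X\geq(1-c)/(K+1)$, and Lemma~\ref{dct} applies.
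\end{proof}

\section{Counting cycles}
Every finite non-empty set $A\subset V(G)$ has $\abs{\partial A}\geq3$. Indeed, in the graph induced by $A\cup\partial A$ the sum of $6-\deg v$ is at least $12$ by Euler's formula, and is at most $6\abs{\partial A}-\abs A$. It follows that a cycle together with everything inside it is $2$-connected, and that every face inside a cycle is bounded by a chordless cycle.

Call a cycle $C$ \textit{thick} if there is a vertex but no chord inside it. We write $I=I(C)$ for the set of vertices inside $C$, $M$ for the set of those adjacent to $C$, and $Z=I\setminus M$. Every face inside a thick cycle has a vertex in $I$. Put
\[\delta(C)=\begin{cases}\abs C-7&\text{if }\abs I=1,\\ \abs C-2\abs M-\abs Z-6&\text{if }\abs I\geq2.\end{cases}\]
The next lemma is a slight refinement of the layer inequalities in \cite{ABH,HP}.

\begin{lem}\label{iso}
Every thick cycle $C$ has $\delta(C)\geq0$. Moreover, $\delta(C)\geq1$ if a vertex of $I$ has degree greater than $7$; $\delta(C)\geq f-3$ if a face of degree $f$ lies inside $C$; and $\delta(C)\geq2$ if a vertex of $Z$ lies on a large face.
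\end{lem}
\begin{proof}
Triangulate each large face inside $C$ by the diagonals from one of its vertices in $I$. If a vertex of $Z$ lies on the face, use one of its two neighbours on the face, so that some diagonal has both ends in $I$. In the resulting triangulation, $\delta'=\sum_{v\in I}(\deg v-7)$ satisfies all the stated bounds. It suffices to show that $\delta(C)\geq\delta'$.

Let $e_1$ and $e_2$ count the edges with exactly one and exactly two ends in $I$, and let $t$ count the triangles with exactly one vertex on $C$. Counting the triangles that meet $C$, applying Euler's formula, and summing degrees give respectively
\[e_1=\abs C+t,\qquad e_1+e_2=\abs C+3\abs I-3,\qquad e_1+2e_2=7\abs I+\delta'\,.\]
Hence $\abs C=t+\abs I+6+\delta'$, which settles the case $\abs I=1$. If $\abs I\geq2$ then, since there are no chords, every $v\in M$ also has a neighbour in $I$. Going anticlockwise round $v$, some neighbour on $C$ is followed by one in $I$. This gives a triangle counted by $t$, and different vertices $v$ give different triangles. So $t\geq\abs M$, as required.
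\end{proof}

\begin{cor}\label{short}
No cycle of length at most $6$ has a vertex inside it. If $c^-,c,c^+$ are consecutive vertices of a large face $F$, then every common neighbour of $c^-$ and $c^+$ lies on $F$.
\end{cor}
\begin{proof}
For the first part, cut the cycle along its inner chords and apply Lemma~\ref{iso}. For the second, let $y\neq c$ be a common neighbour. The cycle $yc^-cc^+$ has no vertex inside it. One of its two angles at $c$ contains at least five edges, so the inner angle is the other one, which is the corner of $F$. Thus $F$ lies inside this $4$-cycle, and must use all four of its vertices.
\end{proof}

For $P\subseteq I$, set $\eps(C,P)=\abs C-2\abs{M\setminus P}$. Call $P$ \textit{shallow} if $2\abs{P\cap Z}\leq\abs Z+1$. Directly from the definitions,
\begin{align}
\eps(C,P)&\geq2\abs P+6+\delta(C)&&\text{if $P\subseteq M$ and $\abs I\geq2$,}\label{epsM}\\
\eps(C,P)&\geq2\abs P+5+\delta(C)&&\text{if $P$ is shallow.}\label{epsS}
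\end{align}

For the rest of the paper we assume that $p\leq p_d$, so that $p\leq1.12/k\leq0.28$. We set
\[\beta=17p/14\leq0.34,\qquad\mu=7p^5+7\beta^6\leq0.02287\,(4/k)^5,\qquad\tau=1.51\,.\]
Numerical bounds on expressions increasing in $p$ are obtained by substituting $p=0.28$. The \textit{weight} of a thick cycle is $W(C)=\abs C\,p^{\abs C-2}$.

\begin{lem}\label{count}
Fix a vertex $\ell$, a face $F$ incident with $\ell$, a set $P$ of vertices and an integer $e$. The thick cycles $C$ through $\ell$ which have $F$ and $P$ inside them and satisfy $\eps(C,P)\geq e$ have total weight at most $7\beta^{e-2}$.
\end{lem}
\begin{proof}
Colour $\ell$ black and $P$ white. Colour every other vertex independently, black with probability $15/17$ and white otherwise. Consider the event that $C$ is black and $M$ is white. On this event $C$ can be read off from the colouring: turn about $\ell$ from $F$ to the first black neighbour, and continue likewise from each new vertex, keeping the inside on the same side. The events are therefore disjoint, and
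\[\sum_C(15/17)^{\abs C-1}(2/17)^{\abs{M\setminus P}}\leq1\,.\]
Now $p=\frac{14}{15}\cdot\frac{15}{17}\beta$ and $\beta^2\leq2/17$. So a cycle of length $n$ in our family has
\[W(C)\leq\tfrac{17}{15}\,n\,(14/15)^{n-2}\cdot\beta^{e-2}\cdot(15/17)^{n-1}(2/17)^{\abs{M\setminus P}}\,.\]
The first factor is greatest at $n=14$, where it is less than $7$.
\end{proof}

\begin{cor}\label{edge}
\begin{enumerate}[(i)]
\item The thick cycles containing a given edge, with their inside on a given side of it, have total weight at most $\mu$.
\item If $\ell$ lies on a large face $F$, then the thick cycles through $\ell$ with $F$ inside them have total weight at most $24p^6+21\beta^7$.
\item The thick cycles with $o$ inside them have total weight at most $0.05$.
\end{enumerate}
\end{cor}
\begin{proof}
In (i), let $F$ be the face on the given side of the edge. In both (i) and (ii), if $F$ has degree $f$, then it contains a vertex $c\in M$, for which there are at most $f-2$ and $f-1$ choices respectively. Given $c$, at most one cycle has $I=\{c\}$, and its length is at least $f+4$. The others have $\eps(C,\{c\})\geq f+5$ by \eqref{epsM}. So each choice of $c$ contributes at most $(f+4)p^{f+2}+7\beta^{f+3}$. The resulting totals are greatest for $f=3$ in (i) and for $f=4$ in (ii).

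For (iii), fix an infinite path $o=v_0,v_1,\ldots$. If $v_j$ is its first vertex on $C$, then $v_{j-1}\in M$, and Lemma~\ref{iso} gives $\eps(C,\{v_0,\ldots,v_{j-1}\})\geq j+6$. The total weight is thus at most $\sum_{j\geq1}7\beta^{j+4}<0.05$.
\end{proof}

\section{Clashes and regular triangulations}\label{chains}
Let $(x,w)$ be a clash. Since a visited vertex leaves no neighbour unclaimed, paths in the tree leading away from $o$ are induced, and $w$ is not an ancestor of $x$. If some proper ancestor of $x$ is adjacent to $w$, let $x'$ be the last one. Otherwise let $x'$ be the vertex that claimed $w$. Let $u$ be the last common ancestor of $x'$ and $x$, possibly $x'$ itself, and let
\[u=\ell_0,\ell_1,\ldots,\ell_a=x'\qquad\text{and}\qquad u=r_0,r_1,\ldots,r_b=x\]
be the paths in the tree. Here $b\geq1$, and we write $r=r_1$. Together with $w$, these paths form a cycle. Every $\ell_i$ is visited before $r$, so no $\ell_i$ is adjacent to any of $r_2,\ldots,r_b$. By the choice of $x'$, no chord ends at $w$. Hence all chords have the form $\ell_ir$.

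The chords cut the cycle into a sequence of chordless cycles through $r$. We call these the \textit{cells} of the clash, and the sequence its \textit{chain}. Each cell begins with an \textit{entry edge} $\ell_ir$, and we call $\ell_i$ its \textit{root}. The cell follows $\ell_i,\ell_{i+1},\ldots$ as far as the next chord, which is the entry edge of the next cell. The first cell has entry edge $ur$, and the last returns to $r$ along $w,r_b,\ldots,r_1$. Every cell either bounds a face or is thick.

Let $C$ be a cell with root $\ell$. In the history at $\ell$, the following hold.
\begin{enumerate}[(P1)]
\item No other vertex of $C$ or of a later cell has been visited, and none except possibly $w$ has been examined. The only claimed vertices of $C$ are $\ell$ and its two neighbours on $C$.
\item If $o$ is not inside $C$, then no vertex visited before $\ell$ is on or inside $C$.
\end{enumerate}
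Property (P1) follows from the order of the search; note that if $w$ had been visited before $\ell$, then $x$ would have been claimed too early. For (P2), the vertices visited before $\ell$ form a connected set which avoids $C$ and, if non-empty, contains $o$.

A \textit{tail} from an edge $\ell r$ is a sequence of cells, with a choice of $w$, which could form the part of a chain from that entry edge onwards, and in which no cell has $o$ inside it. Its weight is $p^j$, where $j$ is the number of its vertices other than $\ell$, $r$ and $w$. If a cell bounds a face and the next cell does not have $o$ inside it, then their insides lie on opposite sides of their common edge. Otherwise the earlier root would be inside the later cell, contrary to (P2).

\begin{lem}\label{tail}
The tails from a given edge whose first cell lies on a given side have total weight at most $\tau$. Those among them whose first cell is thick have total weight at most $\mu/p$.
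\end{lem}
\begin{proof}
We prove this for tails with a bounded number of cells, by induction on the bound. A thick first cell $C$ of length $n$ contributes at most $(n-2)p^{n-3}$ as the last cell, and at most $2\tau p^{n-2}$ otherwise. As $2\tau p\leq1$, the sum is at most $W(C)/p$, and Corollary~\ref{edge}(i) gives the second statement. A face of degree $f$ contributes at most $(f-2)p^{f-3}+p^{f-2}\tau\leq1+p\tau$. Finally, $1+p\tau+\mu/p\leq\tau$.
\end{proof}

\begin{lem}\label{cell}
Let $C$ be a thick cycle through $\ell$. Given the history at $\ell$, the expected number of clashes which have $C$ as a cell with root $\ell$, and have no later cell with $o$ inside it, is at most $W(C)$.
\end{lem}
\begin{proof}
Let $n=\abs C$, and condition also on the order chosen at $\ell$. If $C$ is the last cell, there are $n-1$ choices of $w$. Each gives at most one clash, as $x$ is the last vertex of $C-w$ to be visited, and by (P1) it does so with probability at most $p^{n-2}$. If $C$ is not the last cell, then the history and the order determine which neighbour of $\ell$ is $r$. By Lemma~\ref{tail} this case contributes at most $2\tau p^{n-1}\leq p^{n-2}$.
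\end{proof}

The root of a cell is its first visited vertex. So, by considering the last cell with $o$ inside it and using Corollary~\ref{edge}(iii), we obtain
\begin{equation}\label{around}
\E\bigl(\text{number of clashes having a cell with $o$ inside it}\bigr)\leq0.05\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{explicit}]
There are at most $dk^{n-1}$ induced paths of length $n$ from a vertex of $H$, which gives the lower bound.

For the upper bound, run the exploration with $G=H$. There are no extras. Let $V$ be the number of visited vertices and $Y$ the number of clashes. At least $1+kV-Y-X$ vertices are examined, and each is visited with probability $p$. Hence
\begin{equation}\label{flux}
\E X\geq1+(k-1/p)\,\E V-\E Y\,.
\end{equation}

We count the clashes not covered by \eqref{around} according to their first cell, whose root is $u$. Suppose it is a triangle. Then it is not the last cell, as $w$ is not a flank of $x$, and its other vertices are consecutive regular neighbours of $u$. Given the history and the order at $u$, these triangles contribute at most $(k-1)p^2\tau$.

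Thick first cells with root $o$ contribute at most $d\mu<0.2$. Now let the first cell be thick, of length $n$, with $u\neq o$, so that $u^-$ is outside it. If $w$ is not next to $u$ on the cell, then the neighbours of $u$ on the cell are $y_i$ and $y_j$ with $2\leq i\leq j-2\leq d-4$. There are $k-2$ choices of $i$, and as in Lemma~\ref{cell} each cell contributes at most $(n-2)p^{n-2}$. If $w$ is next to $u$, there are $2k$ choices of $r$ and a side of $ur$, and each cell contributes at most $p^{n-2}$. In $H$ the number of thick cycles of length $n$ on a given side of an edge is the same for all edges and sides. Since $(k-2)(n-2)+2k\leq(k-1)n$, the total is at most $(k-1)\mu$.

As $\mu\leq0.3p^2$, we conclude that $\E Y\leq\frac14+1.81(k-1)p^2\,\E V$. By \eqref{flux} and Lemma~\ref{dct}, we have $\pc(H)\leq p$ provided that
\[kp-1>1.81(k-1)p^3\,.\]
For $p=p_d$ this reads $1.92>1.81(1-1/k)(1+1.92/k^2)^3$. It holds because $(1-1/k)(1+1.92/k^2)^3$ is less than $1.054$ for $k=4$ and less than $1$ for $k\geq5$. It therefore also holds for some $p<p_d$.
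\end{proof}

\section{Graphs of minimum degree at least 7}\label{general}
We return to a general graph $G$, and verify the hypothesis of Theorem~\ref{criterion}. Call a cell \textit{standard} if all faces inside it are triangles and all vertices inside it have degree $d$. Call it \textit{good} if it is standard and none of its vertices, other than $w$, has an extra on or inside it.

\begin{lem}\label{good}
The chain of a loss contains a cell which is not good.
\end{lem}
\begin{proof}
Suppose that all cells of the clash $(x,w)$ are good. The disc bounded by a standard cell can be developed into $H$. That is, given the image of one directed edge, there is a simplicial map $\varphi$ sending each triangle to a triangle with the same orientation. Indeed, extending $\varphi$ one triangle at a time is consistent around each inner vertex, and the disc is simply connected.

Since $r$ is a regular neighbour of $u$, the maps $\psi_u$ and $\psi_r$ agree on $u$ and $r$. Suppose that $\psi_\ell$ and $\psi_r$ agree on the entry edge $\ell r$ of a cell, and choose $\varphi$ to agree with them there. A vertex $v\neq w$ of the cell has no spare neighbour in the disc. So if $\psi_v$ agrees with $\varphi$ on one edge of the disc at $v$, it does so on all of them. Each tree edge of the cell leads to a regular neighbour, so the agreement passes to every vertex $v\neq w$ of the cell. In particular, our supposition holds for the next entry edge.

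In the last cell we obtain $\psi_x(w)=\psi_{x'}(w)$. By \eqref{marked}, this site was marked before the visit of $x$. Since $w$ is not an extra of $x$, no offer is made to it.
\end{proof}

Consider a loss not covered by \eqref{around}, and let $C$ be its first cell which is not good. We give the loss the first of the following types that applies.
\begin{description}
\item[Type 1.] $C$ bounds a large face.
\item[Type 2.] $C$ is a triangle and is the first cell of the chain.
\item[Type 3.] $C$ is standard, and an extra of $r$ lies on or inside it.
\end{description}
If none applies, we \textit{blame} $C$ if it is thick, and we blame the preceding cell if $C$ is a triangle.
\begin{description}
\item[Type 4.] The root of the blamed cell is $o$, or has degree greater than $d$, or has a face extra on that cell.
\item[Type 5.] All remaining losses.
\end{description}

\begin{lem}\label{blame}
A blamed cell is thick. If a cell with root $\ell$ is blamed for a loss of type $5$, then either it is not standard, or it has a vertex $v\notin\{\ell,r,w\}$ with one of the following properties.
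\begin{enumerate}[(a)]
\item The degree of $v$ is greater than $d$, and at least two neighbours of $v$ are inside the cell.
\item There is a face extra $z$ of $v$ which lies on the cell or is claimed by $v$. The four neighbours of $v$ that follow $v^-$, in the direction away from $z$, are inside the cell.
\end{enumerate}
\end{lem}
\begin{proof}
If $v$ is a vertex of a cell other than its root, $r$ and $w$, then $v^-$ is on the cell. The neighbours of $v$ on or inside the cell therefore form an interval of the cyclic order at $v$, with $v^-$ at one end. In either direction, a spare neighbour is at least four steps from $v^-$.

Suppose that $C$ is thick and standard, and that the loss has type $5$. Then some such vertex $v$ has an extra in its interval. If the extra is spare, we get (a). A face extra cannot be the first step of the interval, as no large face is inside $C$. So it is the far end of the interval, at least six steps from $v^-$, and we get (b).

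Now suppose that $C$ is a triangle $vgr$ with root $v$, and let $C'$ be the preceding cell, which is good. If $g\neq w$, then neither $v$ nor $r$ is an extra of $g$. Type $3$ has been excluded, and $r$ is not an extra of $v$ because both lie on $C'$. So $g$ is an extra of $v$. It is claimed by $v$, and it is the first neighbour beyond the interval of $v$ in $C'$. As before, this gives (a) or (b) for $C'$. In particular, $C'$ is thick.
\end{proof}

Write $N=N_{\mathrm s}+N_{\mathrm f}$, where $N_{\mathrm s}$ counts spare neighbours and $N_{\mathrm f}$ counts face extras.

\begin{lem}\label{direct}
The expected number of losses of types $1$ to $4$ is at most $0.2+0.72\,\E N_{\mathrm s}+0.58\,\E N_{\mathrm f}$.
\end{lem}
\begin{proof}
\textit{Type 1.} Let $C$ bound a large face $F$ of degree $f$. Its root $\ell$ is the first visited vertex of $F$. If $C$ is the last cell then $x=r$, since otherwise $w$ would be a flank of $x$ which is not a face extra. So in all cases the path $\ell_0,\ldots,\ell_a,w$ covers the whole of $C-r$. The vertex $v$ after $\ell$ on this path is visited and has a face extra on $F$. Given the history at $v$, the expected number of such losses is at most $p^{f-3}+p^{f-2}\tau\leq p+p^2\tau<0.399$. We charge them to this face extra.

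\textit{Type 2.} The triangle is not the only cell, since then $w$ would be a flank of $x$ across a triangle. So it is $u\ell_1r$, and one of $\ell_1,r$ is an extra of $u$. Given the history and the order at $u$, each such triangle contributes at most $p^2\tau$. This costs less than $0.237$ per spare neighbour and less than $0.119$ per face extra.

\textit{Type 3.} Condition on the history at $u$, which determines the extras that $r$ would have, and on $r$ being occupied, which is equivalent to $r$ being visited. We must bound the total weight of the relevant tails from $ur$. Their cells up to $C$ are triangles or are thick, and an initial run of triangles goes round $r$ in one direction.

Suppose that the extra is spare. Three triangles do not reach it. So either the tail starts with three triangles and continues, or it starts with at most two triangles and then a thick cell. Allowing for both sides of $ur$, the total weight is at most
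\[2p^3\tau+\frac{2\mu}{p(1-p)}<0.294\,.\]

Suppose instead that it is a face extra. The first cell is standard, so it lies on the side of $ur$ away from the large face. In that direction the extra is at least six steps from $u$. Tails starting with four triangles must continue, and have total weight at most $p^4\tau$. Any other tail has a thick cell after $j\leq3$ triangles. Those in which this cell is not the last have total weight at most $p^j\cdot2\tau\mu/7$, because thick cycles have length at least $7$. If it is the last, then it is $C$, and the two neighbours of $r$ following the entry edge lie in $M$. By \eqref{epsM} and Lemma~\ref{count}, these tails have total weight at most $p^j\cdot7\beta^8/p$. The cost per face extra is therefore at most
\[p^4\tau+\frac{2\tau\mu/7+7\beta^8/p}{1-p}<0.03\,.\]

\textit{Type 4.} We use Lemma~\ref{cell} and Corollary~\ref{edge}(i). The thick cycles through a vertex of degree $D$ have total weight at most $D\mu$. If $D>d$, this is at most $(d+1)\mu<0.183$ per spare neighbour. If the root is $o$ and $D=d$, it is less than $0.2$. Finally, suppose that the cell contains a face extra of its root. The corresponding large face contains the parent of the root, so it is outside the cell by (P2). These cells cost at most $\mu<0.023$ per face extra.

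The totals are $0.237+0.294+0.183<0.72$ and $0.399+0.119+0.03+0.023<0.58$.
\end{proof}

For a loss of type $5$, the exploration may never visit the irregularity responsible. However, the inside of the blamed cell is unexplored when its root is visited, so the search might have gone straight to an extra instead. We show that this is much more likely than the loss.

Fix the history at a vertex $\ell$. Let $\mathcal C$ be the set of cycles which, with positive conditional probability, are blamed with root $\ell$ for a loss of type $5$. A \textit{route} of length $s\geq1$ is an induced path $\ell=\pi_0,\pi_1,\ldots,\pi_s$ with the following properties.
\begin{itemize}
\item The vertex $\pi_1$ has just been claimed by $\ell$, and $\pi_2,\ldots,\pi_s$ are unclaimed.
\item If each $\pi_i$ with $i\geq1$ is given the parent $\pi_{i-1}$, then it is a regular neighbour of that parent, except that $\pi_s$ may be spare.
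\end{itemize}
A \textit{vertex route} is a route with $\deg\pi_s>d$. A \textit{face route} is a route together with a large face which contains the edge $\pi_{s-1}\pi_s$, no other vertex of the route, and no vertex visited before $\ell$. Define
\begin{align*}
A_1&=7\beta^6+14\beta^8,& A_s&=21\beta^{2s+4}\quad(s\geq2),\\
B_1&=24p^6+21\beta^7+7\beta^{12},\qquad B_2=8p^6+7\beta^7,& B_s&=7\beta^{2s+3}(1+2\beta^2+4\beta^3)\quad(s\geq3).
\end{align*}

\begin{lem}\label{routes}
We can assign a vertex route or a face route to each $C\in\mathcal C$ so that $\{\pi_1,\ldots,\pi_{s-2}\}$ is a shallow subset of $I(C)$, and so that the total weight assigned to any one vertex route or face route of length $s$ is at most $A_s$ or $B_s$ respectively.
\end{lem}
\begin{proof}
Let $C\in\mathcal C$, and let $U$ consist of the two neighbours of $\ell$ on $C$. The vertex $\ell$ has degree $d$, and its parent is outside $C$ by (P2). So every neighbour of $\ell$ in $I$ is regular and has just been claimed. By (P1) and (P2), all vertices on or inside $C$ other than $\ell$ and its neighbours are unclaimed.

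Call a vertex of $I$ \textit{defective} if it has degree greater than $d$ or lies on a large face. A non-defective vertex has no spare neighbours, and its flanks are adjacent to its parent. An induced path therefore always leaves it by a regular neighbour.

We first give two ways to build a face route. Suppose that $\ell$ lies on no large face inside $C$. Let $c^-,c,c^+$ be consecutive vertices of a large face $F$ with no visited vertex, where $c\notin U$. Suppose that each of the three is on $C$, inside $C$, or unclaimed.
\begin{enumerate}[(R1)]
\item Suppose that $c^\pm\notin U$, and let $Q$ be an induced path from $\ell$ to $c$ whose internal vertices are non-defective vertices of $I$. Let $y$ be the first vertex of $Q$ adjacent to any of $c^-,c,c^+$. By Corollary~\ref{short}, it is not adjacent to all three. So one of the edges $cc^\pm$ can be written $gg'$ with $g$ adjacent to $y$ and $g'$ not. Follow $Q$ to $y$, and then go to $g$ and $g'$. If $y=\ell$ then $g\in I$. Both faces at the edge $yg$ are thus triangles, so $g'$ is not a flank of $g$, and we have a face route.
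\item Suppose that $c^-\in U$, and that turning about $c^-$ inside $C$ from $\ell$ to $c$ crosses only triangles. Follow the neighbours of $c^-$ from $\ell$ to $c$, and then go to $c^+$. The vertices strictly between $\ell$ and $c$ are in $M$. They are not on $F$, since $F$ is chordless, so the path is induced by Corollary~\ref{short}. At each internal vertex, $c^-$ is the only neighbour between the preceding and following vertices, so every step is regular. Again we have a face route.
\end{enumerate}

We will also use the following observation. List the edges from $C$ to $M$ in order round $C$, starting at $\ell$. Until a large face is met, consecutive edges have equal or adjacent ends in $M$. So if $\ell$ is on no large face inside $C$, then either a defective vertex can be reached from $\ell$ through $M$, or all of $M$ can.

When we apply Lemma~\ref{count} below, the specified face is one at the edge $\ell\pi_1$.

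\medskip\noindent\textit{Case 1: $\ell$ lies on a large face $F$ inside $C$.}
We claim that one of the two neighbours of $\ell$ on $F$ is regular and has just been claimed. This is clear if either is in $I$, so suppose that they form $U$, and consider a loss for which $C$ is blamed. If $C$ is the first cell, then $r$ will do. Otherwise the vertex of $U\setminus\{r\}$ is claimed by $\ell$, and will do unless it is a flank. In that case the face between it and $\ell^-$ is not a triangle, since the flank was unclaimed until now. The angle at $\ell$ in the preceding cell runs from $\ell^-$ to $r$, so it contains either that face or $F$. This is impossible, because the preceding cell is good.

The claim gives a face route of length $1$. By Corollary~\ref{edge}(ii), each such route receives weight at most $24p^6+21\beta^7$.

\medskip\noindent\textit{Case 2: $C$ is not standard, and Case 1 does not apply.}
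If a vertex $c^-\in U$ lies on a large face inside $C$, take the first such face met on turning about $c^-$ from $\ell$, and use (R2). Here $c\in M$.

Otherwise we choose an induced path $Q$ from $\ell$ through $I$ whose last vertex $c$ is its only defective vertex. If possible we take $Q-\ell$ within $M$. If this is impossible, then no large face inside $C$ meets $C$, and $M$ has no defective vertex. We then choose a defective vertex $c$ at the least distance $j$ from $M$, and take $Q-\ell$ within the union of $M$ and a shortest path from $M$ to $c$. This path $Q$ has at most $j$ vertices in $Z$. The ball of radius $j-1$ about $c$ lies in $Z$ and has at least $2j-1$ vertices. In either case $Q-\ell$ is shallow.

If $\deg c>d$, we assign the vertex route $Q$. By Lemma~\ref{iso} and \eqref{epsS} we have $\eps(C,Q-\ell)\geq2s+6$, so each route receives at most $7\beta^{2s+4}$ in this way. If $\deg c=d$, then $c$ is on a large face $F$, and we use (R1).

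It remains to bound the weight received by a face route in this case. Suppose first that $\pi_{s-1}\in I$, and put $P=\{\pi_1,\ldots,\pi_{s-1}\}$. If $\abs I=1$, then $s=2$, the route determines $C$, and $W(C)\leq8p^6$. If $\abs I\geq2$ and $P\subseteq M$, then $\eps(C,P)\geq2s+5$ by \eqref{epsM}. If $P\not\subseteq M$, then $c$ or $\pi_{s-1}$ is a vertex of $Z$ on $F$, so $\delta(C)\geq2$. Moreover, $P$ has at most $j$ vertices in $Z$ if $c\in Z$, and just one otherwise. So $P$ is shallow, and \eqref{epsS} gives $\eps(C,P)\geq2s+5$ again. The cycles with $\abs I\geq2$ therefore contribute at most $7\beta^{2s+3}$ in total.

Suppose next that $\pi_{s-1}\in C$. Then we used (R1) with $\pi_s=c$, and $s\geq3$. Since $F$ meets $C$, we have $Q-\ell\subseteq M$. Turn about $\pi_{s-1}$ inside $C$ from $\pi_{s-2}$ towards $c$. The next neighbour lies in $M$. It is adjacent to both $\pi_{s-2}$ and $\pi_{s-1}$, so it is not on the route. Given the route, there are two possibilities for this vertex. Together with $\pi_1,\ldots,\pi_{s-2},\pi_s$ it forms a set $P\subseteq M$ of size $s$, and $\eps(C,P)\geq2s+7$. These cycles contribute at most $14\beta^{2s+5}$.

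\medskip\noindent\textit{Case 3: $C$ is standard, and Lemma~\ref{blame}(a) holds.}
If $v\in U$, then $v$ is a regular neighbour claimed by $\ell$, and we assign the vertex route $\ell,v$. In one of the two directions about $v$, the two neighbours following $\ell$ are in $M$. So this route receives at most $14\beta^8$.

If $v\notin U$, we assign an induced path from $\ell$ to $v$ through $M$. Then $s\geq2$. One of the two neighbours of $v$ next to $\pi_{s-1}$ is in $M$, and it is not on the route. With $\pi_1,\ldots,\pi_{s-1}$ it forms a set $P\subseteq M$ of size $s$. So the route receives at most $14\beta^{2s+4}$.

\medskip\noindent\textit{Case 4: $C$ is standard, and Lemma~\ref{blame}(b) holds.}
Let $F$ be the large face through $v^-,v,z$. Recall that $v^-$ is to be its first visited vertex. If $v^-=\ell$, we assign the face route $\ell,v$. The route and $F$ determine four vertices of $M$, so it receives at most $7\beta^{12}$.

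Otherwise $F$ has no visited vertex yet, and $v\notin U$. Take $c=v$ and $\{c^-,c^+\}=\{v^-,z\}$. Use (R2) if one of $v^-,z$ is in $U$, and otherwise use (R1) with $Q$ running through $M$. In either case $s\geq3$, and $\pi_1,\ldots,\pi_{s-2}$ are in $M$. Of these, only the last can be adjacent to $v$. Given the face route, there are two choices for $v$, and then two for $v^-$. Each choice determines four neighbours of $v$ in $M$, and hence a set $P\subseteq M$ of size at least $s+1$. So the route receives at most $28\beta^{2s+6}$.

\medskip
Adding the contributions of the four cases gives $A_s$ and $B_s$.
\end{proof}

\begin{lem}\label{indirect}
There is a constant $K$, independent of $S$, such that the expected number of losses of type $5$ is at most $0.25\,\E N_{\mathrm s}+0.41\,\E N_{\mathrm f}+K\,\E X$.
\end{lem}
\begin{proof}
By Lemma~\ref{cell}, it suffices to bound the expected total weight assigned to routes, summed over all visited vertices $\ell$. Put
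\[\lambda=\frac{1-(1-p)^k}k,\qquad\theta=\frac{\beta^2}\lambda\,.\]
If $k=4$ then $\lambda/p\geq0.6529$. If $k\geq5$ then $\lambda/p\geq(1-e^{-1.12})/1.12>0.6$ and $p\leq0.224$. In both cases $p^2/\lambda\leq0.429$ and $\theta\leq0.633$.

Suppose that a vertex has just claimed a regular neighbour in $S$. With probability at least $\lambda$, that neighbour is occupied and all those before it in the random order are unoccupied. It is then the next vertex to be visited. Routes are induced, so we can repeat this along a route; at the last step it is enough that $\pi_s$ be occupied. Hence, given the history at $\ell$, a route of length $s$ within $S$ becomes a path of the tree with probability at least $\lambda^{s-1}p$. When this happens in the way described, $\pi_s$ has a spare neighbour in the case of a vertex route, and a face extra on the given face in the case of a face route.

A visited vertex has at most one ancestor $s$ generations back. So routes within $S$ account for an expected weight of at most $A\,\E N_{\mathrm s}+B\,\E N_{\mathrm f}$, where
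\begin{align*}
A&=\sum_{s\geq1}\frac{A_s}{\lambda^{s-1}p}=\frac{A_1}p+\frac{21\beta^6}p\cdot\frac\theta{1-\theta}\leq0.048+0.2<0.25\,,\\
B&=\sum_{s\geq1}\frac{B_s}{\lambda^{s-1}p}=\frac{B_1}p+\frac{8p^5}\lambda+\frac{7\beta^5\theta}p+\frac{7\beta^5(1+2\beta^2+4\beta^3)}p\cdot\frac{\theta^2}{1-\theta}\\
&\leq0.081+0.076+0.072+0.173<0.41\,.
\end{align*}

If a route leaves $S$, cut it at its first vertex $\pi_i\notin S$. The set $\{\pi_1,\ldots,\pi_{i-2}\}$ is shallow, and there are at most $d$ faces at $\ell$. By \eqref{epsS} and Lemma~\ref{count}, the cycles whose routes begin with $\pi_0,\ldots,\pi_i$ have total weight at most $7d\beta^{2i-1}$. With conditional probability at least $\lambda^{i-1}$, the search follows this path and $\pi_{i-1}$ claims $\pi_i$, which is then counted by $X$. So we may take $K=\sum_{i\geq1}7d\beta^{2i-1}\lambda^{1-i}=7d\beta/(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
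By Theorem~\ref{explicit}, we may choose $p$ with $\pc(H)<p\leq p_d$. Combining \eqref{around} with Lemmas~\ref{good}, \ref{direct} and~\ref{indirect}, we have for every finite $S\ni o$
\[\E L\leq0.25+0.97\,\E N_{\mathrm s}+0.99\,\E N_{\mathrm f}+K\,\E X\,.\]
Theorem~\ref{criterion} gives $\pc(G)\leq p$, and we let $p$ decrease to $\pc(H)$.
\end{proof}

\begin{rem}
The assumption on accumulation points cannot be dropped. Join two distinct integers if they differ by at most $3$. The resulting graph is $6$-regular, and it is planar because it is built by repeatedly inserting a vertex into a triangular face. Connect copies of it in a tree-like way by bridges, with one bridge at every vertex. This gives a $7$-regular planar graph. The copies met by a cluster form a branching process with mean offspring $2p\bigl((1-p)^{-3}-1\bigr)$, which is less than $0.95$ at $p=0.28$. So this graph has $\pc>0.28>\pc(H_{7,3})$.
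\end{rem}

\begin{thebibliography}{99}
\bibitem{AG}M. Aizenman and G. Grimmett,
Strict monotonicity for critical points in percolation and ferromagnetic models.
\textit{J. Stat.\ Phys.\@} \textbf{63} (1991), 817--835.

\bibitem{ABH}O. Angel, I. Benjamini and N. Horesh,
An isoperimetric inequality for planar triangulations.
\textit{Discrete Comput.\ Geom.\@} \textbf{59} (2018), 802--809.

\bibitem{BS}I. Benjamini and O. Schramm,
Percolation beyond $\mathbb Z^d$, many questions and a few answers.
\textit{Electron.\ Commun.\ Probab.\@} \textbf{1} (1996), 71--82.

\bibitem{DCT}H. Duminil-Copin and V. Tassion,
A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model.
\textit{Comm.\ Math.\ Phys.\@} \textbf{343} (2016), 725--745.

\bibitem{GP}A. Georgakopoulos and C. Panagiotis,
Analyticity results in Bernoulli percolation.
arXiv:1811.07404.

\bibitem{Ham}J. M. Hammersley,
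Percolation processes: lower bounds for the critical probability.
\textit{Ann.\ Math.\ Statist.\@} \textbf{28} (1957), 790--795.

\bibitem{HP}J. Haslegrave and C. Panagiotis,
Site percolation and isoperimetric inequalities for plane graphs.
\textit{Random Structures Algorithms} \textbf{58} (2021), 150--163; arXiv:1905.09723.

\bibitem{LiCut}Z. Li,
Critical site percolation and cutsets.
2024 preprint, arXiv:2410.22152.

\bibitem{Li7}Z. Li,
Planar site percolation: the Benjamini--Schramm minimum-degree conjecture and the cluster-count phase diagram.
2026 preprint, arXiv:2601.09958.

\bibitem{Li6}Z. Li,
Site percolation, random walk and isoperimetric dimension on planar triangulations.
2026 preprint, arXiv:2612.22187.

\bibitem{MM}S. Mertens and C. Moore,
Percolation thresholds in hyperbolic lattices.
\textit{Phys.\ Rev.\ E} \textbf{96} (2017), 042116; arXiv:1708.05876.
\end{thebibliography}
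\end{document}
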